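# Odd cycles maximize spectral non-bipartiteness at large odd girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every sufficiently large odd $g$, every $n$-vertex graph of odd girth at least $g$ satisfies $\lambda_1+\lambda_n\le (2-2\cos(\pi/g))\,n/g$. Equality holds exactly for balanced blow-ups of $C_g$. The same statement holds for the least signless Laplacian eigenvalue. No regularity is assumed. We also prove Wang's conjecture that Yip's moment relaxation of this problem has value $(1+o(1))(\log g)^2/g^3$.

## 1. Introduction

Let $G$ be a finite simple graph with $n$ vertices, degrees $d_v$, adjacency matrix $A$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Let $q(G)$ be the least eigenvalue of the signless Laplacian $\operatorname{diag}(d_v)+A$. If $G$ is regular, then $q(G)=\lambda_1+\lambda_n$. For odd $g\ge5$ put
$$\gamma_g=\sup\frac{\lambda_1+\lambda_n}{n},\qquad \beta_g=\sup\frac{q(G)}n,$$
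where both suprema are over graphs of odd girth at least $g$. Let $\gamma_g^{\rm reg}$ be the supremum restricted to regular graphs.

A *blow-up* replaces vertices by independent sets and edges by complete bipartite graphs. It is *balanced* if the sets have equal sizes. For balanced blow-ups of $C_g$, both ratios equal
$$c_g:=\frac{2-2\cos(\pi/g)}g=\frac{\pi^2}{g^3}\bigl(1+O(g^{-2})\bigr).$$

Yip [12] introduced a relaxation $\gamma'_g\ge\gamma_g$. It is the supremum of $(\lambda_1+\lambda_n)/n$ over all finite real lists $\lambda_1\ge\dots\ge\lambda_n$ with
$$\sum_i\lambda_i^j=0\quad(j=1,3,\dots,g-2),\qquad \sum_i\lambda_i^2\le n\lambda_1 .$$

### Previous results

Abiad, Taranchuk and van Veluw [1] proved $\gamma_g=O(1/g)$ and asked for the asymptotics of $\gamma_g$. Yip [12] proved $\gamma'_g=O((\log g)^3/g^3)$. The best bounds known to us are those of Wang [11]:
$$(1-o(1))\frac{(\log g)^2}{g^3}\le\gamma'_g\le\Bigl(\frac{10}7+o(1)\Bigr)\frac{(\log g)^2}{g^3},\qquad \gamma_g^{\rm reg}\le\frac{12}{(g-1)(g-2)(g-3)}. \tag{1}$$
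Wang asked whether $\gamma_g=O(g^{-3})$. He conjectured that $g^3\gamma_g^{\rm reg}\to\pi^2$ and that $\gamma'_g\sim(\log g)^2/g^3$.

Abiad, Kumar and Pragada raised the problem of bounding $\beta_g$ for large $g$ (see [11, 13]). For small $g$, Csikvári [5] proved $\gamma_5\le3-2\sqrt2$, and Zhou [13] proved $\beta_7<0.0569$. Cai, Chen and Zhang [3] proved $\beta_5=7/50$, as conjectured in [2].

### New results

**Theorem 1.** There is an absolute constant $g_0$ such that, for every odd $g\ge g_0$, every $n$-vertex graph $G$ of odd girth at least $g$ satisfies
$$\lambda_1+\lambda_n\le c_gn\qquad\text{and}\qquad q(G)\le c_gn .$$
In each inequality, equality holds if and only if $G$ is a balanced blow-up of $C_g$. In particular, $\gamma_g^{\rm reg}=\gamma_g=\beta_g=c_g$.

We do not compute $g_0$. Some restriction on $g$ is necessary: the Higman–Sims graph has ratio $7/50>c_5$, and the folded $7$-cube has ratio $1/32>c_7$. The next result is fully explicit, and its upper bound is already asymptotically sharp.

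**Theorem 2.** For every odd $g\ge5$ we have $\gamma_g\le\beta_g$. For every odd $g\ge7$,
$$\beta_g\le\frac{\pi^2(g+6)}{g^2(g-2\pi)^2}.$$

Combining the first assertion with the computer-assisted theorem $\beta_5=7/50$ of [3] also settles the triangle-free case: $\gamma_5=7/50$.

**Theorem 3.** We have $\gamma'_g\le(\log g+O(1))^2/g^3$. With Wang's lower bound in (1), this gives $\gamma'_g=(1+o(1))(\log g)^2/g^3$.

These results answer Wang's question and prove both of his conjectures.

Section 2 reduces $\gamma_g$ to $\beta_g$. Section 3 constructs a test function from an odd cycle that is shortest in a degree-dependent metric. Sections 4 and 5 turn the resulting estimate into the exact theorem. Section 6 proves Theorem 3 and is independent of the rest.

## 2. Reduction to the signless Laplacian

We optimize over the simplex, in the manner of Motzkin and Straus [9].

**Lemma 4.** Let $G$ have odd girth at least $g$, and let $x\ge0$ be a unit eigenvector for $\lambda_1$. Then
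$$\lambda_1+\lambda_n\le\beta_g\|x\|_1^2\le\beta_gn.$$

*Proof.* Put $\theta=-\lambda_n\ge0$. Let $b$ maximize $b^{\mathsf T}(A-\theta I)b$ subject to $b\ge0$ and $\sum_v b_v=1$. Call the maximum $\Gamma$. Testing $x/\|x\|_1$ gives $\Gamma\ge(\lambda_1+\lambda_n)/\|x\|_1^2$. By Lagrange multipliers,
$$(Ab)_v-\theta b_v=\Gamma\qquad\text{whenever }b_v>0.$$

Let $G_K$ be the blow-up of $G$ with class sizes $m_v=\lceil Kb_v\rceil$. It has odd girth at least $g$, and its order is $K+O(1)$ as $K\to\infty$ with $G$ fixed.

For a real vector $z$ on $G_K$, let $z_v$ be its restriction to class $v$, and let $s_v$ be the sum of the entries of $z_v$. We have $s^{\mathsf T}As\ge-\theta\|s\|^2$ and $s_v^2\le m_v\|z_v\|^2$. Hence the signless Laplacian form of $G_K$ satisfies
$$\sum_v(Am)_v\|z_v\|^2+s^{\mathsf T}As\ge\sum_v\bigl((Am)_v-\theta m_v\bigr)\|z_v\|^2\ge(K\Gamma-O(1))\|z\|^2 .$$
Letting $K\to\infty$ gives $\Gamma\le\beta_g$. Finally, $\|x\|_1^2\le n$ by Cauchy–Schwarz. ∎

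## 3. The asymptotically sharp bound

The value $q(G)$ is the minimum of $q$ over the components of $G$, and it vanishes on bipartite graphs. So let $G=(V,E)$ be connected and non-bipartite, with odd girth at least $g\ge7$.

### 3.1 The double cover

Let $\tilde G=G\times K_2$ be the bipartite double cover. Write $x\mapsto\bar x$ for the involution that exchanges the two lifts of each vertex. A function $F:V(\tilde G)\to\mathbb C$ is *odd* if $F(\bar x)=-F(x)$.

For odd $F$, write $|F_v|$ for its modulus at either lift of $v$. Let $\mathcal E(F)$ be the sum of $|F(x)-F(y)|^2$ over one lift $xy$ of each edge of $G$. The Rayleigh principle, applied to the real and imaginary parts of $F$ on one side of $\tilde G$, gives
$$q(G)\sum_{v\in V}|F_v|^2\le\mathcal E(F). \tag{2}$$

Suppose the edges of $G$ have positive lengths, and let $C$ be an odd cycle of minimum length $s$. Regard $\tilde G$ as a metric graph with distance $d$. Then **$C$ lifts to an isometrically embedded circle $\tilde C$ of length $2s$.** To see this, note that any path from $x$ to $\bar x$ projects to an odd closed walk, so $d(x,\bar x)\ge s$. Every half of $\tilde C$ is therefore a shortest path.

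### 3.2 The metric and the test function

For $D>0$ define vertex weights
$$\ell_v=\frac{2D}{D+d_v}\in(0,2),$$
and give the edge $uv$ length $(\ell_u+\ell_v)/2$. Write $\ell(X)$ for the total weight of the vertices in $X$. The length of a cycle equals its total weight.

The minimum length of an odd cycle is continuous in $D$. It tends to $0$ as $D\to0$, and its limit as $D\to\infty$ is at least $2g$. **Fix $D$ so that this minimum equals $g$**, and let $C$ be an odd cycle attaining it.

The choice of weights gives two identities:
$$d_v\ell_v^2=D\bigl(1-(1-\ell_v)^2\bigr),\qquad \frac{d_v}D=3-2\ell_v+\frac{2(1-\ell_v)^2}{\ell_v}. \tag{3}$$

Parametrize $\tilde C$ by arc length as $\eta(t)$, for $t\in\mathbb R/2g\mathbb Z$. Define
$$F(x)=-\frac{\pi^2}{4g^2}\int_0^{2g}d(x,\eta(t))\,e^{i\pi t/g}\,dt .$$
Using distances to an isometric circle as coordinates is an idea from Gromov's work on fillings [6]. See also Creutz [4] for a related Lipschitz extension theorem.

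**Lemma 5.** The function $F$ is odd and $(\pi/g)$-Lipschitz. It satisfies $|F|\le1$ and $F(\eta(t))=e^{i\pi t/g}$.

*Proof.* Oddness follows from $d(\bar x,\eta(t))=d(x,\eta(t+g))$. The values on $\tilde C$ follow from isometry and the identity $\int_{-g}^g|t|e^{i\pi t/g}dt=-4g^2/\pi^2$.

For real $h$, rotating the integral to the real axis gives
$$\Bigl|\int_0^{2g}h(t)e^{i\pi t/g}dt\Bigr|\le\|h\|_\infty\int_0^{2g}|\cos(\pi t/g)|\,dt=\frac{4g}\pi\|h\|_\infty .$$
Taking $h(t)=d(x,\eta(t))-d(y,\eta(t))$ gives the Lipschitz bound. Integrating by parts and taking $h(t)=\frac{d}{dt}d(x,\eta(t))$ gives $|F|\le1$. ∎

Put $m=Dg/2$ and $S=\sum_{v\in V}(1-\ell_v)^2$. By Lemma 5 and (3),
$$\mathcal E(F)\le\frac{\pi^2}{g^2}\sum_{uv\in E}\frac{\ell_u^2+\ell_v^2}2=\frac{\pi^2}{g^3}\,m\,(n-S). \tag{4}$$

Let $N$ be the set of vertices that have a neighbour on $C$. Every edge has length less than $2$, so
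$$|F_v|\ge1-2\pi/g\qquad(v\in N). \tag{5}$$
We next show that $|N|$ is at least about $m$.

### 3.3 Counting the neighbours of $C$

A vertex has at most two neighbours on an odd cycle with the fewest edges, a fact used in [11]. Our cycle need not have the fewest edges, so we need a substitute.

Let $v\in N$. The neighbours on $\tilde C$ of a lift of $v$ are at pairwise distance less than $4$. Since $2g>12$, they span an arc of length less than $4$, possibly a single point. Let $A_v\subset C$ be the projection of this arc, and let $A_v^\circ$ be its set of interior vertices. Comparing the arc with the two-edge path through the lift of $v$ gives
$$\ell(A_v^\circ)\le\ell_v<2,\qquad \ell(A_v)<6. \tag{6}$$

Choose a vertex $p\in C$, called the *base point*. Let $P$ be a half of $\tilde C$ that joins a lift $\tilde p$ of $p$ to the other lift. Along $P$, the *unweighted* distance in $\tilde G$ from $\tilde p$ starts at $0$, changes by one at each step, and ends at a value at least $g$.

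For each $j=0,\dots,g-1$, select a vertex of $P$ at unweighted distance $j$ from $\tilde p$. The selected vertices project to a set $I\subset C$ of exactly $g$ vertices. Let $k_v$ be the number of neighbours of $v$ in $I$.

Since $\tilde G$ is bipartite, each lift of $v$ is adjacent to at most two selected vertices. If $p\notin A_v$, only one lift of $v$ has neighbours on $P$. Thus, for $v\in N$,
$$k_v\le4,\qquad\text{and }k_v\le2\text{ unless }p\in A_v. \tag{7}$$

On the other hand, (3) and $\ell(C)=|I|=g$ give
$$\frac12\sum_vk_v=\frac12\sum_{r\in I}d_r=m+DT,\qquad\text{where}\quad T:=\ell(C\setminus I)+\sum_{r\in I}\frac{(1-\ell_r)^2}{\ell_r}\ge0. \tag{8}$$

*Proof of Theorem 2.* The first assertion is Lemma 4. For the second, choose $p\in C$ at random with probability $\ell_p/g$. By (6), some base point satisfies
$$|\{v\in N:p\in A_v\}|\le6|N|/g. \tag{9}$$
Then (7) and (8) give $m\le(1+6/g)|N|$. By (2), (4) and (5),
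$$q(G)\le\frac{\pi^2n}{g^3}\cdot\frac{1+6/g}{(1-2\pi/g)^2}.\qquad∎$$

## 4. Stability

In Sections 4 and 5, $g$ is sufficiently large and all implied constants are absolute.

**Proposition 6.** Let $G$ be connected, with odd girth at least $g$ and $q(G)\ge c_gn$. Then $C$ has exactly $g$ vertices, and all but $O(ng^{-5/4})$ vertices of $G$ have at least two neighbours on $C$.

*Proof.* We keep the notation of Section 3. Note that $D,m,C,F$ and $S$ do not depend on the base point. For a given base point and selected set $I$, put
$$U=\{v:k_v\ge2\},\qquad Y=\{v\notin U:|F_v|\ge\tfrac14\},\qquad \Delta=\frac1g+\frac1D\sum_{v\in U}\Bigl(\frac{k_v}2-|F_v|^2\Bigr).$$
Every summand in $\Delta$ is nonnegative. From (2), (4) and $q(G)\ge c_gn$ we obtain
$$\sum_v|F_v|^2\le m-mS/n+O(D/g). \tag{10}$$

**Step 1: if $\Delta=O(1)$, then**
$$D=\Theta(n/g),\qquad T=O(\Delta),\qquad S+|V\setminus U|=O(D\Delta). \tag{11}$$

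By (5), every vertex with $k_v=1$ lies in $Y$ and has $|F_v|^2-\frac12\ge\frac1{16}$. Therefore
$$\sum_v\bigl(|F_v|^2-k_v/2\bigr)\ge|Y|/16-D\Delta.$$
Comparing this with (8) and (10) gives
$$DT+|Y|+mS/n=O(D\Delta). \tag{12}$$

Put $M=\sum_{v\in U}|F_v|^2$. We have $\frac12\sum_{v\in U}k_v\ge\max(|U|,\,m-|Y|/2)$, and so
$$|U|\ge M\ge\max(|U|,m)-O(D\Delta). \tag{13}$$

We now truncate $F$. Let $\chi$ equal $0$ on $[0,\frac12]$, equal $1$ on $[\frac34,\infty)$, and be linear in between. The map $z\mapsto\chi(|z|)z$ is odd and $4$-Lipschitz. Put $F^*=\chi(|F|)F$. There are three kinds of edges:

- On an edge meeting $U$, we have $F^*=F$ at both ends.
- On an edge meeting $V\setminus(U\cup Y)$, we have $F^*=0$ at both ends.
- Every other edge lies inside $Y$.

Estimating the energy as in (4), and using (12) and (13), we get
$$c_gnM\le\mathcal E(F^*)\le\frac{\pi^2}{g^3}\,m\,(|U|+16|Y|)\le\frac{\pi^2}{g^3}\,mM\bigl(1+O(\Delta/g)\bigr).$$
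Hence $n\le m+O(D\Delta)$. By (13), also $n\ge|U|\ge m-O(D\Delta)$. Together with (12), these bounds prove (11).

**Step 2: a first base point.** Choose $p$ as in (9). By (5) and (10), $|N|=O(m)$. So (5), (7) and (9) give $\Delta=O(1)$. By Step 1, $D=\Theta(n/g)$, $T=O(1)$ and $S+|V\setminus U|=O(D)$.

The bound on $T$ implies that $\ell_r=\Omega(1)$ for all $r\in I$. Equivalently, $d_r=O(D)$ on $I$.

Now let $r$ be any vertex of $C$. Each neighbour of $r$ in $U$ is adjacent to a vertex of $I$ within distance $4$ of $r$ along $C$. There are $O(1)$ such vertices of $I$, and each has degree $O(D)$. Since $|V\setminus U|=O(D)$, it follows that $d_r=O(D)$, and so $\ell_r=\Omega(1)$.

Using $T=O(1)$ again, we get $|C\setminus I|=O(1)$. We have now proved the following bounds, which do not involve the base point:
$$S=O(D),\qquad d_r=O(D)\ \text{ and }\ \ell_r=\Omega(1)\quad(r\in C),\qquad\sum_{r\in C}(1-\ell_r)^2=O(1). \tag{14}$$

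**Step 3: a better base point.** By (14), only $O(1)$ vertices of $C$ have weight at most $2/3$. Choose a new base point $p$ at distance more than $4$ along $C$ from all of them. Redefine $I,k_v,T,U,Y,\Delta$ accordingly.

If $p\in A_v$, then (6) shows that $A_v$ has at most two interior vertices. Since $G$ is triangle-free, $v$ then has at most two neighbours on $C$. With (7), this gives $k_v\le2$ for every $v$.

For $v\in U$, put $e_v=\ell_v-\ell(A_v^\circ)\in[0,2)$. The set $A_v^\circ$ is nonempty, again because $G$ is triangle-free. Choose $r(v)\in A_v^\circ$ next to an end of $A_v$. Then $e_v\le\ell_v-\ell_{r(v)}$.

Each $r\in C$ equals $r(v)$ for only $O(D)$ vertices $v$, because such a $v$ is adjacent to one of the two cycle neighbours of $r$. Thus
$$\sum_{v\in U}e_v^2\le2S+O(D)\sum_{r\in C}(1-\ell_r)^2=O(n/g).$$
By Hölder's inequality, $\sum_{v\in U}\sqrt{e_v}=O(ng^{-1/4})$.

Let $z$ be the value of $F$ at a lift of $v\in U$. Let $z',z''$ be its values at the ends of the corresponding lift of $A_v$. The two-edge path through the lift of $v$ is longer than this arc by exactly $e_v$. By Lemma 5,
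$$|z-z'|+|z-z''|\le|z'-z''|+\pi e_v/g+O(g^{-3}).$$
The right side is $O(1/g)$. So $z$ lies in an ellipse with foci $z',z''$ and semi-minor axis $O(\sqrt{e_v}/g+g^{-2})$. The line through $z'$ and $z''$ has distance $1-O(g^{-2})$ from the origin. Therefore
$$1-|F_v|^2=O(\sqrt{e_v}/g+g^{-2}).$$

Summing over $U$ gives $\Delta=O(g^{-1/4})$. Step 1 now yields $|V\setminus U|=O(ng^{-5/4})$ and $\ell(C\setminus I)=O(g^{-1/4})$. All weights on $C$ are $\Omega(1)$, so $C\setminus I$ is empty. ∎

## 5. Proof of Theorem 1

Let $G$ be connected, with odd girth at least $g$ and $q(G)\ge c_gn$. We show that $G$ is a balanced blow-up of $C_g$.

From now on all edges have length one. Let $C$ be the $g$-cycle from Proposition 6, and let $U$ be the set of vertices with at least two neighbours on $C$. By Section 3.1, the lift $\tilde C=(p_j)_{j\in\mathbb Z/2g\mathbb Z}$ is isometric. Define
$$V_j=\{x\in V(\tilde G):d(x,p_{j-2})\le2\text{ and }d(x,p_{j+2})\le2\}.$$
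The involution maps $V_j$ to $V_{j+g}$.

**Structure of the classes.** Suppose $x\in V_i$, $y\in V_j$ and $d(x,y)\le2$. Then $d(p_{i-2},p_{j-2})\le6$, so we may assume $0\le j-i\le6$. It follows that
$$j-i+4=d(p_{i-2},p_{j+2})\le d(x,y)+4.$$
Thus $j-i\le d(x,y)$. Moreover, both distances in the definition of $V_j$ must equal $2$, so $j-i\equiv d(x,y)\pmod2$. We conclude that:

- the sets $V_j$ are pairwise disjoint;
- edges within their union join consecutive classes;
- two distinct classes containing vertices with a common neighbour have indices differing by $2$.

Let $W\subset V$ be the projection of $\bigcup_jV_j$. Put $Z=V\setminus W$, $w=|W|$ and $z=|Z|$. A lift of a vertex of $U$ is adjacent to $p_{j-1}$ and $p_{j+1}$ for some $j$, so it lies in $V_j$. Hence $U\subset W$.

Let $x$ be a lift of a vertex of $Z$. *All neighbours of $x$ that lie over $U$ belong to a single class.* Otherwise two of them would lie in $V_{j-1}$ and $V_{j+1}$ for some $j$. They would be adjacent to $p_{j-2}$ and $p_{j+2}$ respectively, which would force $x\in V_j$.

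**A new test function.** Put
$$a_j=|V_j|,\qquad s_j=\frac{g\sqrt{a_ja_{j+1}}}w,\qquad h_j=\max(2-s_j,0),\qquad\sigma=\sin\frac\pi{2g}.$$
These sequences have period $g$, and the sums below run over one period. We have $s_jh_j\le1$. By the AM–GM inequality, $\sum s_j\le g$, so $\sum h_j\ge g$. Convexity of $\arcsin$ on $[0,1]$ then gives $\sum2\arcsin(\sigma h_j)\ge\pi$.

We can therefore choose $g$-periodic angles with
$$0\le\theta_j\le2\arcsin(\sigma h_j)=O(1/g),\qquad\sum\theta_j=\pi .$$
Define $\omega_0=1$ and $\omega_{j+1}=e^{i\theta_j}\omega_j$. Then $\omega_{j+g}=-\omega_j$ and $|\omega_{j+1}-\omega_j|\le2\sigma h_j$.

Set $f=\omega_j$ on $V_j$. Also set $f(x)=\omega_j$ if $x$ lies over $Z$ and has a neighbour in $V_j$ that lies over $U$. This partial function is well defined and odd. A vertex assigned $\omega_j$ is within distance $4$ of $p_j$. So for distinct $x,y$ in the domain,
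$$|f(x)-f(y)|\le(d(x,y)+8)\max_j\theta_j=O(1/g)\,d(x,y).$$

A real Lipschitz function on a subset of a metric space extends to the whole space with the same constant (McShane [8]). Extend the real and imaginary parts of $f$, and then replace $f(x)$ by $(f(x)-f(\bar x))/2$. The result is an odd $O(1/g)$-Lipschitz extension of $f$ to $\tilde G$.

**The energy of $f$.** The edges inside $W$ contribute at most
$$\sum a_ja_{j+1}\,4\sigma^2h_j^2=\frac{4\sigma^2w^2}{g^2}\sum(s_jh_j)^2\le c_gw^2. \tag{15}$$
The edges between $Z$ and $U$ contribute nothing. There are at most $z|V\setminus U|$ other edges. By Proposition 6 they contribute $O(zng^{-13/4})$, which is at most $c_gwz/2$ for large $g$. Since $|f|=1$ over $W$, inequality (2) gives
$$c_g(w+z)\,w\le q(G)\,w\le c_g(w+z/2)\,w.$$

Thus $z=0$, and the edges inside $W$ contribute exactly $c_gw^2$. Equality in (15) forces $s_j=h_j=1$ for all $j$. Equality in AM–GM then shows that all the $a_j$ are equal. Finally, all edges between consecutive classes must be present. So $G$ is a balanced blow-up of $C_g$.

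If $G$ is not assumed connected and $q(G)\ge c_gn$, apply the above to a component $H$. It gives $c_g|V(H)|=q(H)\ge c_gn$, so $H=G$. This proves the assertions about $q$, and in particular $\beta_g=c_g$.

Lemma 4 now gives $\lambda_1+\lambda_n\le c_gn$. Equality forces $\|x\|_1^2=n$, so $x$ is constant and $G$ is regular. Then $q(G)=\lambda_1+\lambda_n=c_gn$, and $G$ is a balanced blow-up of $C_g$. ∎

## 6. Proof of Theorem 3

The notation in this section is independent of Sections 2–5. Put $k=(g-3)/2$, and assume $k$ is large. For a feasible list with $\lambda_1+\lambda_n>0$,
$$\frac{\lambda_1+\lambda_n}n\le\Phi:=\frac{\lambda_1(\lambda_1+\lambda_n)}{Q},\qquad Q:=\sum_i\lambda_i^2 .$$
We bound $\Phi$ using only the vanishing odd moments. Since $\Phi$ is scale invariant, we may assume $\lambda_n=-1$ and $\lambda_1=a=\cosh(\tau/2)$ with $\tau>0$.

We begin with the Chebyshev estimate of [11]. The polynomial $t^2T_{2k-1}(t)$ is odd of degree $g-2$, and $T_{2k-1}\ge-1$ on $[-1,\infty)$. Summing this polynomial over the list gives $\cosh((k-\frac12)\tau)\le W:=Q/a^2$. Hence
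$$\Phi=\frac{1-1/a}W\le\frac{\tau^2}{8W}\le\frac{\log^2(2W)}{8(k-\frac12)^2W}.$$

This proves the theorem if $W\ge k-1$. Otherwise $\tau=O(k^{-1}\log k)$ and $Q<k$. Put $x=Q/k\in[1/k,1)$. Since $\Phi\le a^2\tau^2/(8kx)$, it suffices to prove
$$k\tau/\sqrt x\le\log k+O(1). \tag{16}$$

### 6.1 Extracting alternating intervals

As in [11], consider the signed counting function
$$H(t)=\sum_{|\lambda_i|>t}\operatorname{sign}\lambda_i\qquad(t\ge0).$$
The moment conditions give $\int_0^\infty H(t)t^{2i}dt=0$ for $1\le i\le k$.

Write $H=\sum_J\varepsilon_J\mathbf 1_J$. Here $J=[l_J,r_J)$ ranges, with multiplicity, over the components of the sets $\{H\ge j\}$ and $\{H\le-j\}$ for integers $j\ge1$, and $\varepsilon_J$ is the sign of $H$ on $J$. The number of these intervals with an endpoint at $t>0$ equals the size of the jump of $H$ at $t$. Therefore
$$\sum_J(l_J^2+r_J^2)\le Q.$$
One component of $\{H\ge1\}$ has the form $J_*=[l,a)$ with $l\le1$.

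Consider the following linear program. Minimize $\sum_J\mu_J(l_J^2+r_J^2)$ subject to $\mu_J\ge0$, $\mu_{J_*}=1$, and
$$\sum_J\mu_J\varepsilon_J\int_Jt^{2i}dt=0\qquad(1\le i\le k).$$
The choice $\mu\equiv1$ is feasible. So a basic optimal solution has value at most $Q$ and uses at most $k$ intervals besides $J_*$.

For this solution, $H^*=\sum_J\mu_J\varepsilon_J\mathbf 1_J$ is nonzero, because intervals of opposite signs are disjoint. It has at least $k$ sign changes. Otherwise some nonzero polynomial $p$ of degree less than $k$ would satisfy $t^2p(t^2)H^*(t)\ge0$, contradicting the constraints.

Consequently the solution uses exactly $k+1$ intervals, which are disjoint and alternate in sign. Label them $[l_j,r_j)$, $0\le j\le k$, from left to right. The last one is $J_*$, so $r_k=a$ and all other endpoints lie in $[0,1]$. These intervals are distinct members of the original family, so
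$$\sum_{j=0}^kl_j^2\le Q/2. \tag{17}$$

Define
$$R(y)=\frac{y-a^2}{a^3}\sum_{j=0}^k\mu_j\varepsilon_j\Bigl(\frac{r_j^3}{y-r_j^2}-\frac{l_j^3}{y-l_j^2}\Bigr).$$
By the bound on the value of the linear program, $R$ has the form
$$R(y)=1+\sum_ie_i\frac{a^2-y}{y-t_i},\qquad t_i\in[0,1],\quad\sum_i|e_i|\le Q. \tag{18}$$

By the constraints, the sum in the definition of $R$ is $O(y^{-k-1})$ at infinity. Over the denominator $\prod_j(y-l_j^2)(y-r_j^2)$, its numerator therefore has degree at most $k+1$.

For each $1\le j\le k$, this numerator has a zero $\zeta_j\in[r_{j-1}^2,l_j^2]$. If the two endpoints differ, this holds because their residues have the same sign. If they coincide, it holds because the pole is simple. Thus
$$R(y)=\frac{L(y)}{y-l_0^2}\prod_{j=1}^k\frac{y-\zeta_j}{(y-r_{j-1}^2)(y-l_j^2)},\qquad R(a^2)=1, \tag{19}$$
where $L$ is a real polynomial of degree at most one.

### 6.2 A logarithmic inequality

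Write $\langle\cdot\rangle$ for the mean over $\theta\in[0,\pi]$, and put
$$y=\frac{1+\cos\theta}2,\qquad P_\sigma(\theta)=\frac{\sinh\sigma}{\cosh\sigma-\cos\theta}=1+2\sum_{j\ge1}e^{-j\sigma}\cos j\theta .$$

**Lemma 7.** Let $w(\theta)$ satisfy $\langle w\rangle=1$ and $0\le w\le KP_\tau$, where $K\ge2$. For real $t\ne a^2$ put
$$\psi(t)=\Bigl\langle w\log\Bigl|\frac{a^2-t}{y-t}\Bigr|\Bigr\rangle .$$
If $\psi$ is nonincreasing on $[0,1]$, then
$$\sum_{j=0}^k\psi(l_j^2)\le\log Q+O(\log K).$$

*Proof.* Define $u=\cos\varphi$, with $\varphi\in[0,\pi]$, by
$$\frac1{a^2-y}=\frac{2(\cosh\tau+u)}{\sinh^2\tau}.$$
Differentiating gives $d\varphi=P_\tau\,d\theta$. Let $u_t$ be the real number given by the same formula at $y=t$. Then $|u_t|\le1$ for $t\in[0,1]$, and
$$\frac{a^2-y}{y-t}=\frac{\cosh\tau+u_t}{u-u_t},\qquad\frac{a^2-t}{y-t}=\frac{\cosh\tau+u}{u-u_t}. \tag{20}$$

The Boole–Loomis inequality [7] states that, for real $b_i,u_i$ and $s>0$, the set $\{u\in\mathbb R:|\sum_i b_i/(u-u_i)|>s\}$ has measure $O(\sum_i|b_i|/s)$. A subset of $[-1,1]$ of measure $\delta$ has $\varphi$-measure $O(\sqrt\delta)$. Integrating the resulting tail bound gives
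$$\Bigl\langle P_\tau\Bigl|\sum_i\frac{b_i}{u-u_i}\Bigr|^{1/4}\Bigr\rangle=O\Bigl(\bigl(\textstyle\sum_i|b_i|\bigr)^{1/4}\Bigr).$$

By Jensen's inequality, $\langle w\log|h|\rangle\le4\log\langle KP_\tau|h|^{1/4}\rangle$. Together with (18) and (20), this yields
$$\langle w\log|R|\rangle\le\log Q+O(\log K),\qquad\psi(t)\le O(\log K)\quad\text{for all real }t\ne a^2 .$$

On the other hand, (19) gives
$$\langle w\log|R|\rangle=\sum_{j=0}^k\psi(l_j^2)+\sum_{j=1}^k\bigl(\psi(r_{j-1}^2)-\psi(\zeta_j)\bigr)-\psi(\zeta_0).$$
Here $\zeta_0$ is the zero of $L$, and the last term is omitted if $L$ is constant. The middle sum is nonnegative by monotonicity, and the lemma follows. ∎

### 6.3 Choosing the weight

For $t=(1+\cos\phi)/2\in[0,1]$ we have the standard expansion
$$\log|y-t|=-\log4-2\sum_{j\ge1}\frac{\cos j\theta\cos j\phi}j$$
(see [10] for background on such logarithmic potentials). It gives
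$$\langle\log|y-t|\rangle=-\log4,\qquad\langle\cos\theta\,\log|y-t|\rangle=1-2t,$$
$$\langle P_\sigma\log|y-t|\rangle=\log\bigl(\cosh^2(\sigma/2)-t\bigr)-\sigma .$$
Since $\tau$ is small, we also have $P_\tau\ge\tanh(\tau/2)\ge\tau/3$.

**Case 1: $x\ge1/10$.** Take $w=P_\tau-3\tau\cos\theta$. This is nonnegative because
$$\cos\theta\,(\cosh\tau-\cos\theta)\le\tfrac14\cosh^2\tau\le\tfrac13.$$
Moreover $w\le10P_\tau$, and $\psi(t)=\tau(4-6t)$ on $[0,1]$. Lemma 7 and (17) give
$$k\tau(4-3x)\le\log k+O(1).$$
The concave function $\sqrt x\,(4-3x)$ is at least $1$ at both ends of $[1/10,1]$, and hence on the whole interval. This proves (16).

**Case 2: $x<1/10$.** Put $\sigma=\max(\tau,x)\le1/10$, $\rho=e^{-\sigma}$ and $\kappa=\sinh\tau/\sinh\sigma$. Take
$$w=P_\tau-\kappa P_\sigma+\kappa.$$
Since $\sigma\ge\tau$, we have $P_\tau\ge\kappa P_\sigma$. Hence $0\le w\le P_\tau+\kappa\le O(1/x)P_\tau$.

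On $[0,1]$, the function
$$\psi(t)=\tau+\kappa\log\bigl((1+\rho)^2-4\rho t\bigr)$$
is decreasing and concave. By concavity,
$$\psi(t)\ge2\kappa\bigl((1-t)\log(1+\rho)+t\log(1-\rho)\bigr).$$

By (17), the average of the numbers $l_j^2$ is at most $x/2$. Also $\rho\ge0.9$ and $1-\rho\ge x/2$. So the average of the values $\psi(l_j^2)$ is at least
$$\kappa\bigl(1.9\log1.9-x\log(2/x)\bigr)\ge0.9\,\kappa.$$
Lemma 7 now gives
$$0.9\,\kappa k\le\log k+O(\log(1/x))=O(\log k).$$

In particular $\kappa<1$, so $\sigma=x$ and $\kappa\ge\tau/(2x)$. Therefore
$$\frac{k\tau}{\sqrt x}\le\frac{2\sqrt x}{0.9}\bigl(\log k+O(\log(1/x))\bigr)\le\log k+O(1).$$
This proves (16) and completes the proof of Theorem 3. ∎

## References

1. A. Abiad, V. Taranchuk, T. van Veluw, *On the sum of the largest and smallest eigenvalues of odd-cycle free graphs*, arXiv:2507.17492.
2. J. Balogh, F. C. Clemen, B. Lidický, S. Norin, J. Volec, *The spectrum of triangle-free graphs*, SIAM J. Discrete Math. 37 (2023), 1173–1179.
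3. D. Cai, Z. Chen, X.-D. Zhang, *A sharp bound for the least signless Laplacian eigenvalue of triangle-free graphs*, arXiv:2610.14503.
4. P. Creutz, *Majorization by hemispheres and quadratic isoperimetric constants*, arXiv:1810.01340.
5. P. Csikvári, *Note on the sum of the smallest and largest eigenvalues of a triangle-free graph*, Linear Algebra Appl. 650 (2022), 92–97.
6. M. Gromov, *Filling Riemannian manifolds*, J. Differential Geom. 18 (1983), 1–147.
7. L. H. Loomis, *A note on the Hilbert transform*, Bull. Amer. Math. Soc. 52 (1946), 1082–1086.
8. E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934), 837–842.
9. T. S. Motzkin, E. G. Straus, *Maxima for graphs and a new proof of a theorem of Turán*, Canad. J. Math. 17 (1965), 533–540.
10. E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
11. C. Wang, *Asymptotic spectral bounds under odd-girth constraints*, arXiv:2610.05172.
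12. F. Yip, *On the sum of the largest and smallest eigenvalues of graphs with high odd girth*, arXiv:2509.06611.
13. Q. Zhou, *The least signless Laplacian eigenvalue of $\{C_3,C_5\}$-free graphs*, arXiv:2610.00875.
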